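\documentclass[letterpaper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,natbib,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\Sub}{Sub}

\begin{document}

\title[Queueing games are stable up to a bounded subsidy]{Queueing games with an endogenous number of machines are stable up to a bounded subsidy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies how far from stable a queueing game can be when coalitions buy their own machines. Jobs have arbitrary lengths and arbitrary linear waiting costs. The core of such a game may be empty, and deciding whether it is empty is NP-hard. First, we show that a subsidy equal to the cost of 33 machines always restores stability, whatever the number of agents and the number of machines they use. The bound is tight up to the value of the constant. The stable payments come from an anonymous toll on machine time, which can be computed in polynomial time. Next, we fix the number $m$ of machines. In polynomial time, we find a schedule on $m+32$ machines whose total weighted completion time is at most the optimum for $m$ machines, and a schedule on $m$ machines within a factor $1+32/m$ of that optimum. Finally, we bound the subsidy in requeueing games in which the last agent on each machine controls the time after her job. The proofs rest on two facts: storing machine time for later use does not lower the optimal cost, and once it can be stored, a lottery over starting times can be rounded at the expense of a constant number of machines.
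\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Suppose that several agents need a job processed, that each of them loses money while waiting, and that they can install as many machines as they are willing to pay for. Laboratories that share instruments and firms that share computing servers are in this position. The group must decide how many machines to install, who is served when, and who pays what. If the payments are badly chosen, some agents will leave and buy machines of their own.

\citet{at22} introduced this game for jobs of equal length. They show that the core is non-empty when machines are cheap enough or expensive enough, and that it is empty on a range of intermediate costs. Stability thus cannot be taken for granted, and one would like to know how badly it can fail. This paper answers that question up to a constant factor, for jobs of arbitrary lengths. We measure the failure by the smallest outside subsidy that allows the remaining cost to be shared without any coalition wanting to leave. We find that it never exceeds the cost of a fixed number of machines.

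Cooperative models of queueing with one machine go back to \citet{m03} when there is no initial queue, and to \citet{cetal89} when there is one; see \citet{chun16} for a survey. With a fixed number of parallel machines and an initial queue, \citet{hetal99} identify classes of games with a non-empty core, while \citet{s06} gives an example with three machines in which it is empty. The minimal subsidy is also known as the cost of stability \citep{betal18}. \citet{cl10} and \citet{lqx18} develop methods to compute subsidies in optimization games, the latter with an application to machine scheduling. That large economies are almost stable is a classical theme \citep{ss66,starr69}, but the classical error bounds grow with the number of goods or of types of agents. In our problem every instant of time is a separate good, and all agents may be different.

First, we consider queueing games. With different lengths, it is strongly NP-hard to decide if the core is empty (Proposition \ref{prop:hard}), so no tractable criterion for exact stability should be expected. Our main result is that a subsidy of $33b$ always suffices, where $b$ is the cost of a machine (Theorem \ref{thm:main}). The payments have a simple form. Machine time carries a toll that falls over time and adds up to $b$, and each agent is charged the waiting cost plus the toll of the slot she likes best. If efficiency calls for $m$ machines, these charges cover at least a fraction $1-33/m$ of the total cost. A subsidy of $b/4$ can be necessary, however many machines are used (Example \ref{ex:odd}). Some assumption on the shape of waiting costs is needed. If agents care only about a common deadline, we obtain a bin packing game (compare \citealp{fk93}), where the results of \citet{oai26} and \citet{da26} imply that no fixed number of machines is enough.

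Next, we fix the number $m$ of machines. The optimization problem is then the classical problem $P\|\sum w_jC_j$, which is strongly NP-hard. Serving jobs in decreasing order of waiting cost per unit of length is within a factor $(1+\sqrt2)/2$ of optimal \citep{kk86}, and \citet{vsv26} obtain the same factor relative to a linear relaxation. For each fixed $\varepsilon>0$, a factor $1+\varepsilon$ can be reached in polynomial time \citep{sw00,aetal99,el14}, but the time bounds are no longer polynomial when $\varepsilon$ is of order $1/m$. We give polynomial-time algorithms that reach the factor $1+32/m$, or that lose nothing at all when given 32 additional machines (Theorem \ref{thm:fixed}). To our knowledge, neither guarantee was known, with any constant in place of 32. For bin packing, the analogue of the second guarantee is NP-hard to achieve \citep{oai26}.

Finally, we consider requeueing games, with and without a market for machines. The same tolls bound the subsidy, provided that the last agent on each machine controls the time after her job (Theorem \ref{thm:requeue}). Without this property right, the subsidy can grow linearly with the number of agents (Example \ref{ex:commons}).

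The proofs use a relaxed problem in which unused machine time can be stored for later. We show that storage does not lower the optimal cost, and that in its presence lotteries over starting times can be rounded with a bounded error. Several tools are borrowed. Deriving stable allocations from dual prices follows \citet{o75}, prices on time slots are studied by \citet{wetal01}, and our linear program is a weakening of the time-indexed program of \citet{dw90}. The exchange of roles between lengths and waiting costs goes back to \citet{eei64}. The rounding uses the method of \citet{bf81}, combined with exact assignment constraints as in \citet{st93} and \citet{kls12}. Controlling errors at many resolutions is familiar from bin packing \citep{kk82,hr17}, where each resolution costs a constant and the total is logarithmic. Here the costs form a convergent series.

The rest of the paper proceeds as follows. Section \ref{sec:problems} presents the model and the lemmata on tolls and stored machine time. Section \ref{sec:games} treats queueing games, and then the problem with a fixed number of machines. Section \ref{sec:requeue} treats requeueing games, and Section \ref{sec:conc} concludes. The three main lemmata are proved in Appendix \ref{sec:appendix}.

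\section{Queueing problems with jobs of different lengths}
\label{sec:problems}

Each agent $i\in N=\{1,\dots,n\}$ owns one job of length $p_i>0$, and bears a cost $w_i>0$ per unit of time until it is completed. Machines are identical and cost $b>0$ each. They are available from time 0 and handle one job at a time, without interruption. We call $(N,p,w,b)$ a \emph{queueing problem}. The model of \citet{at22} is the case $p_i=1$ for all $i$. Statements about running time assume rational data written in binary; all other statements hold for real data. We write $x^+=\max\{x,0\}$, $x^-=\max\{-x,0\}$, and $y(T)=\sum_{i\in T}y_i$.

A \emph{scheduling plan} $(m,\sigma)$ for a coalition $T\subseteq N$ consists of a number $m\geq1$ of machines and a schedule $\sigma$, which arranges the members of $T$ in $m$ queues, some possibly empty. Each queue is served from time 0 without idle time. If $s(i)$ is the starting time of agent $i$, her waiting cost is $c_\sigma(i)=w_i(s(i)+p_i)$. Let $W(T,m)$ be the least value of $c_\sigma(T)=\sum_{i\in T}c_\sigma(i)$ on $m$ machines, and let $W(m)=W(N,m)$. In every schedule, all starting times belong to
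\[
A=\{0\}\cup[p_{\min},p(N)],\qquad\text{where } p_{\min}=\min_{i\in N}p_i .
\]

A \emph{toll} is a non-increasing step function $\pi:\mathbb{R}_+\to\mathbb{R}_+$ that is eventually zero. It gives the price of machine time at each instant, and $|\pi|=\int_0^\infty\pi$ is the price of a whole machine. The \emph{charge} of agent $i$ is her cost at her favorite starting time:
\[
y_i^\pi=\min_{a\in A}\Big\{w_i(a+p_i)+\int_a^{a+p_i}\pi\Big\}.
\]

\begin{lemma}\label{lem:toll}
For every toll $\pi$, every $T\subseteq N$ and every $m\geq 1$, we have $y^\pi(T)\leq W(T,m)+m|\pi|$.
\end{lemma}

\begin{proof}
Take an optimal schedule for $T$ on $m$ machines, and use $a=s(i)$ in the definition of $y_i^\pi$. The slots on one machine are disjoint, so their tolls add up to at most $|\pi|$.
\end{proof}

To find a toll with large charges, we relax the problem. If agent $i$ starts at time $a$, the work done on her job by time $\tau$ is
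\[
f_{i,a}(\tau)=\min\{p_i,(\tau-a)^+\}.
\]
A \emph{lottery} $x$ gives each agent $i$ a probability distribution $(x_{i,a})_a$ over finitely many starting times $a\geq0$. Its \emph{cost} is $c(x)=\sum_{i,a}x_{i,a}w_i(a+p_i)$. We say that $x$ \emph{fits capacity} $\mu>0$ if
\begin{equation}\label{eq:fit}
\sum_{i,a}x_{i,a}f_{i,a}(\tau)\leq\mu\tau\qquad\text{for all }\tau\geq0 .
\end{equation}
A \emph{timetable} is a lottery that gives each agent $i$ a single starting time $a_i$. The starting times of a schedule on $m$ machines form a timetable that fits capacity $m$. The converse fails, since \eqref{eq:fit} allows more than $\mu$ jobs to run at once if enough machine time was left unused earlier.

Our first step links lotteries to tolls by linear programming duality.

\begin{lemma}\label{lem:dual}
We can find in polynomial time:
\begin{enumerate}[(i)]
\item given $b>0$, a toll $\pi$ with $|\pi|=b$, a number $\mu>0$, and a lottery $x$ that fits capacity $\mu$, such that $c(x)+b\mu\leq y^\pi(N)+b$;
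\item given an integer $m\geq1$, a toll $\pi$ and a lottery $x$ that fits capacity $m+1$, such that $c(x)\leq y^\pi(N)-m|\pi|$.
\end{enumerate}
\end{lemma}

The second step removes the randomness.

\begin{lemma}\label{lem:round}
Given a lottery $x$ that fits capacity $\mu$, we can find in polynomial time a timetable that fits capacity $\mu+31$ and costs at most $c(x)$.
\end{lemma}

The third step removes the storage of machine time.

\begin{lemma}\label{lem:store}
Given a timetable that fits an integer capacity $m$, we can find in polynomial time a schedule $\sigma$ for $N$ on $m$ machines such that $c_\sigma(N)$ is at most the cost of the timetable.
\end{lemma}

In words, a planner gains nothing from being able to store machine time. This is useful because \eqref{eq:fit} is much easier to preserve than a bound on the number of jobs that run at each instant. Moving a job slightly changes that number by a whole unit, but changes the left-hand side of \eqref{eq:fit} only slightly.

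\section{Queueing games with jobs of different lengths}
\label{sec:games}

The \emph{queueing game} of the problem $(N,p,w,b)$ is the cost game $(N,C)$ given by $C(\emptyset)=0$ and
\[
C(T)=\min_{m\geq1}\{bm+W(T,m)\}\qquad\text{for }\emptyset\neq T\subseteq N.
\]
We write $m(N)$ for an optimal number of machines for $N$. A vector $y\in\mathbb{R}^N$ is \emph{stable} if $y(T)\leq C(T)$ for all $T\subseteq N$, and the \emph{core} consists of the stable vectors with $y(N)=C(N)$. The \emph{minimal subsidy} is
\[
\Sub(C)=C(N)-\max\{y(N): y\text{ is stable}\}.
\]
It is non-negative, and it is zero exactly when the core is non-empty.

\subsection{On the subsidy needed for stability}

We begin with our main result. We then show that its order of magnitude cannot be improved, and that exact stability is hard to recognize.

\begin{theorem}\label{thm:main}
Let $(N,p,w,b)$ be a queueing problem and $(N,C)$ its game. There are a toll $\pi$ with $|\pi|=b$ and a scheduling plan $(m,\sigma)$ for $N$ such that:
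\begin{enumerate}[(i)]
\item $y^\pi$ is stable;
\item $bm+c_\sigma(N)\leq y^\pi(N)+33b$.
\end{enumerate}
In particular, $\Sub(C)\leq33b$. The toll, the charges and the plan can be computed in polynomial time.
\end{theorem}

\begin{proof}
Take $\pi$, $\mu$ and $x$ from Lemma \ref{lem:dual}(i).

(i) Since $|\pi|=b$, Lemma \ref{lem:toll} gives $y^\pi(T)\leq W(T,k)+kb$ for every $T$ and every $k\geq1$. Minimizing over $k$ gives $y^\pi(T)\leq C(T)$.

(ii) Let $m=\lceil\mu\rceil+31$. Lemma \ref{lem:round} gives a timetable that fits capacity $m$ and costs at most $c(x)$. Lemma \ref{lem:store} turns it into a schedule $\sigma$ on $m$ machines with $c_\sigma(N)\leq c(x)$. Hence
\[
bm+c_\sigma(N)\leq b\mu+32b+c(x)\leq y^\pi(N)+33b .
\]
The left-hand side is at least $C(N)$, so $\Sub(C)\leq33b$. Finally, each charge is the minimum of a piecewise linear function with polynomially many pieces, so it can be computed in polynomial time.
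\end{proof}

The theorem can be read in three other ways.

\begin{corollary}\label{cor:main}
Let $\pi$ be the toll of Theorem \ref{thm:main}.
\begin{enumerate}[(i)]
\item The stable vector $y^\pi$ satisfies $y^\pi(N)\geq\big(1-33/m(N)\big)C(N)$.
\item There is a vector $y$ with $y(N)=C(N)$ and $y(T)\leq C(T)+33b|T|/n$ for all $T\subseteq N$.
\item In any efficient plan $(m,\sigma)$, where machine $k$ finishes at time $t_k$,
\[
\sum_{i\in N}\Big(c_\sigma(i)+\int_{s(i)}^{s(i)+p_i}\pi-y_i^\pi\Big)+\sum_{k=1}^m\int_{t_k}^\infty\pi\ \leq\ 33b ,
\]
and every term of the two sums is non-negative.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from $C(N)\geq b\,m(N)$. For (ii), add $(C(N)-y^\pi(N))/n$ to each charge. In (iii), the integrals add up to $m|\pi|=mb$, so the left-hand side equals $C(N)-y^\pi(N)$. The terms are non-negative by the definition of $y^\pi$ and because $\pi\geq0$.
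\end{proof}

Part (iii) says that the toll almost supports a competitive equilibrium. The first sum is what the agents would gain in total by moving to their favorite slots, and the second is the value of unsold machine time. Together they are worth at most 33 machines, however large the market.

The next example shows that the bound of Theorem \ref{thm:main} cannot be replaced by one that is small compared to $b$, even when many machines are used.

\begin{example}\label{ex:odd}
Let $n\geq2$, $p_i=w_i=1$ for all $i$, and $b=2$. A machine that serves $k\geq1$ agents generates the cost
\[
2+\frac{k(k+1)}2=\frac{5k}{2}+\frac{(k-2)^2}{2}.
\]
Thus $C(N)=5n/2$ if $n$ is even and $C(N)=5n/2+1/2$ if $n$ is odd, with about $n/2$ machines in both cases. Charging $5/2$ to everybody is stable. Every pair has cost 5, so no stable vector collects more than $5n/2$. Hence $\Sub(C)=1/2=b/4$ for every odd $n\geq3$.
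\end{example}

The bound holds even though it is hard to tell whether any subsidy is needed.

\begin{proposition}\label{prop:hard}
Deciding whether a queueing game has a non-empty core is strongly NP-hard.
\end{proposition}

\begin{proof}
We use \textsc{3-Partition}, which is strongly NP-hard \citep{gj79}. We are given integers $p_1,\dots,p_{3k}\in(B/4,B/2)$ with sum $kB$, and we ask if they can be split into groups of sum $B$. Every such group is a triple. Using a linear program, we test whether the triples $T$ with $p(T)=B$ can be given weights $\delta_T\geq0$ with $\sum_{T\ni i}\delta_T=1$ for all $i$. If they cannot, the answer is no, and we output Example \ref{ex:odd} with $n=3$, whose core is empty.

Otherwise we output the game with $w=p$ and $b=B^2/2$. Let $\bar y_i=Bp_i+p_i^2/2$. Serving $T$ on one machine, in any order, costs
\[
\frac{B^2}2+\frac{p(T)^2+\sum_{i\in T}p_i^2}{2}=\bar y(T)+\frac{(p(T)-B)^2}{2}.
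\]
So $\bar y$ is stable, and $\bar y(N)=C(N)$ if and only if the answer is yes. Moreover, every stable $y$ satisfies $y(N)=\sum_T\delta_Ty(T)\leq\sum_T\delta_T\bar y(T)=\bar y(N)$. Hence the core is non-empty if and only if the answer is yes.
\end{proof}

Theorem \ref{thm:main} does not extend to arbitrary waiting costs. Suppose that waiting is free until time 1 and prohibitively costly afterwards, and that $p_i\leq1$ for all $i$. Then $C(T)/b$ is the least number of unit bins that hold the jobs of $T$. By duality, $\Sub(C)/b$ is the difference between that number for $N$ and the least total weight of a fractional cover of $N$ by sets that fit in one bin. \citet{oai26} shows that this difference is unbounded.

\subsection{On a fixed number of machines}

Suppose now that exactly $m$ machines are available. The toll then has to price their scarcity, and its total $|\pi|$ is no longer given in advance.

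\begin{theorem}\label{thm:fixed}
For all $(N,p,w)$ and every integer $m\geq1$, we can find in polynomial time a toll $\pi$ such that $L=y^\pi(N)-m|\pi|$ satisfies $L\leq W(m)$, together with:
\begin{enumerate}[(i)]
\item a schedule for $N$ on $m+32$ machines with total waiting cost at most $L$;
\item a schedule for $N$ on $m$ machines with total waiting cost at most $(1+32/m)L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\pi$ and $x$ from Lemma \ref{lem:dual}(ii). Lemma \ref{lem:toll} gives $L\leq W(m)$. Lemma \ref{lem:round} gives a timetable $(a_i)_{i\in N}$ that fits capacity $m+32$ and costs at most $c(x)\leq L$.

(i) Apply Lemma \ref{lem:store} to this timetable.

(ii) Let $\gamma=1+32/m$, and multiply all completion times by $\gamma$. That is, let $a_i'=\gamma(a_i+p_i)-p_i\geq0$. The new timetable costs at most $\gamma L$. We can write $f_{i,a}(\tau)=\big(p_i-(a+p_i-\tau)^+\big)^+$, and
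\[
(a_i'+p_i-\tau)^+=\gamma\,(a_i+p_i-\tau/\gamma)^+\geq(a_i+p_i-\tau/\gamma)^+ .
\]
Therefore $\sum_if_{i,a_i'}(\tau)\leq\sum_if_{i,a_i}(\tau/\gamma)\leq(m+32)\tau/\gamma=m\tau$. The new timetable fits capacity $m$, and Lemma \ref{lem:store} applies again.
\end{proof}

Computing an optimal schedule is NP-hard, so the number 32 in part (i) cannot be replaced by 0 unless $\mathrm{P}=\mathrm{NP}$.

The theorem also bounds the error of the \emph{configuration relaxation}. This program minimizes $\sum_T\delta_TW(T,1)$ over weights $\delta_T\geq0$ such that $\sum_T\delta_T\leq m$ and $\sum_{T\ni i}\delta_T=1$ for all $i$. Let $W^*(m)$ be its value.

\begin{corollary}\label{cor:gap}
For every $m\geq 1$, we have $W(m+32)\leq W^*(m)\leq W(m)\leq(1+32/m)\,W^*(m)$.
\end{corollary}

\begin{proof}
Every schedule gives feasible weights, so $W^*(m)\leq W(m)$. For any feasible weights, Lemma \ref{lem:toll} gives $\sum_T\delta_TW(T,1)\geq\sum_T\delta_T(y^\pi(T)-|\pi|)\geq L$. Thus $L\leq W^*(m)$, and Theorem \ref{thm:fixed} gives the two other inequalities.
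\end{proof}

\section{Requeueing games with jobs of different lengths}
\label{sec:requeue}

We now suppose that the agents start from a plan $(m_0,\sigma_0)$ for $N$, with starting times $s_0$ and no empty machine. A coalition $T$ may buy machines, sell initial machines, and rearrange the queues. The resulting plan $(m,\sigma)$ for $N$ is \emph{admissible} for $T$ if every agent $i\notin T$:
\begin{enumerate}[(a)]
\item stays on her machine, which is therefore not sold;
\item does not start later, that is, $s(i)\leq s_0(i)$;
\item remains last on her machine if she was last in $\sigma_0$.
\end{enumerate}
Conditions (a) and (b) are those of the private requeueing games with swaps of \citet{at22}. Condition (c) is an addition. It gives the last agent on a machine control over the time after her job.

The \emph{requeueing game} $(N,V)$ assigns to $T$ the largest value of
\[
c_{\sigma_0}(T)-c_\sigma(T)-(m-m_0)b
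\]
over its admissible plans. The game $(N,V_0)$ is defined in the same way, except that machines can be neither bought nor sold, as in the sequencing literature \citep{hetal99}. These games describe savings, so the minimal subsidy is
\[
\Sub(V)=\min\{z(N): z(T)\geq V(T)\text{ for all }T\subseteq N\}-V(N),
\]
and likewise for $V_0$.

\begin{theorem}\label{thm:requeue}
For every queueing problem and every initial plan $(m_0,\sigma_0)$:
\begin{enumerate}[(i)]
\item $\Sub(V)\leq33b$;
\item $\Sub(V_0)\leq\min\Big\{W(m_0)-W(m_0+32),\ \dfrac{32}{m_0+32}\,W(m_0)\Big\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Endow agent $i$ with the interval $E_i=[s_0(i),\infty)$ if she is last on her machine in $\sigma_0$, and with $E_i=[s_0(i),s_0(i)+p_i)$ otherwise. For a toll $\pi$, the endowments are worth $\sum_i\int_{E_i}\pi=m_0|\pi|$. Let
\[
z_i=c_{\sigma_0}(i)+\int_{E_i}\pi-y_i^\pi .
\]

Fix a coalition $T$ and a plan $(m,\sigma)$ that is admissible for it. For $i\notin T$, let $E_i'$ be $E_i$ shifted to begin at $s(i)$. By (b), and since $\pi$ is non-increasing, $\int_{E_i'}\pi\geq\int_{E_i}\pi$. By (c), on each machine the intervals $E_i'$ of the outsiders and the slots of the members of $T$ are pairwise disjoint. Hence
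\[
\sum_{i\in T}\int_{s(i)}^{s(i)+p_i}\pi\ \leq\ m|\pi|-\sum_{i\notin T}\int_{E_i}\pi\ =\ (m-m_0)|\pi|+\sum_{i\in T}\int_{E_i}\pi .
\]
Since $y_i^\pi\leq c_\sigma(i)+\int_{s(i)}^{s(i)+p_i}\pi$ for each $i\in T$, we obtain
\begin{equation}\label{eq:z}
z(T)\geq c_{\sigma_0}(T)-c_\sigma(T)-(m-m_0)|\pi| .
\end{equation}

(i) Use the toll of Theorem \ref{thm:main}. As $|\pi|=b$, \eqref{eq:z} gives $z(T)\geq V(T)$ for all $T$. Moreover, $V(N)=c_{\sigma_0}(N)+m_0b-C(N)$, so $z(N)-V(N)=C(N)-y^\pi(N)\leq33b$.

(ii) Use the toll of Theorem \ref{thm:fixed} for $m_0$ machines. With $m=m_0$, \eqref{eq:z} gives $z(T)\geq V_0(T)$ for all $T$. Moreover, $V_0(N)=c_{\sigma_0}(N)-W(m_0)$, so $z(N)-V_0(N)=W(m_0)-L$. We conclude with the inequalities $L\geq W(m_0+32)$ and $L\geq m_0W(m_0)/(m_0+32)$ from Theorem \ref{thm:fixed}.
\end{proof}

In words, when machines cannot be traded, the subsidy is at most the waiting cost that 32 more machines would save. Both bounds remain valid if proper coalitions face further restrictions, such as a ban on overtaking outsiders, because such restrictions can only lower their worth. On the other hand, condition (c) cannot simply be dropped.

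\begin{example}\label{ex:commons}
Take the problem of Example \ref{ex:odd} with $n$ even, and let each agent start alone on a machine. Then $V(N)=3n-C(N)=n/2$. Without (c), any single agent can sell her machine for $2$ and queue behind somebody else, at an additional waiting cost of $1$. Every singleton is then worth at least $1$, and the minimal subsidy is at least $n-n/2=nb/4$. The reason is that all agents can lay claim to the same idle time.
\end{example}

\section{Concluding remarks}
\label{sec:conc}

We have shown that the instability of queueing games with an endogenous number of machines does not grow with the size of the group. For arbitrary lengths and linear waiting costs, an anonymous toll yields stable charges that cover the total cost up to the price of 33 machines. The same argument gives additive guarantees for scheduling on a fixed number of machines, and for requeueing when the idle time of each machine has an owner.

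Our constants are not optimized, and the relative bounds are informative only when many machines are used. The largest possible value of $\Sub(C)/b$ lies between $1/4$ and $33$, and we do not know what it is. Nor do we know whether a single additional machine is enough in Theorem \ref{thm:fixed}(i). Since Lemma \ref{lem:store} loses nothing, almost all of the loss comes from Lemma \ref{lem:round}. Finally, we have not treated machines of different speeds, nor the public requeueing games of \citet{at22}, in which outsiders also benefit from new machines.

\appendix
\section{}
\label{sec:appendix}

This Appendix contains the proofs of Lemmata \ref{lem:dual}, \ref{lem:round} and \ref{lem:store}.

\begin{proof}[Proof of Lemma \ref{lem:dual}]
Let $q=1+1/n$, and let $G$ consist of 0 and of the numbers $p_{\min}q^k\leq p(N)$ with $k=0,1,2,\dots$ This set has polynomial size. For every $a\in A$ there is $g\in G$ with $g\leq a\leq qg$. For such $g$ we have $(\tau-g)^+\leq(q\tau-qg)^+\leq(q\tau-a)^+$, and so
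\begin{equation}\label{eq:grid}
f_{i,g}(\tau)\leq f_{i,a}(q\tau)\qquad\text{for all }i\in N\text{ and }\tau\geq0 .
\end{equation}

We consider lotteries supported on $G$. Let $Q=\{g+p_i:g\in G,\ i\in N\}$. The left-hand side of \eqref{eq:fit} is zero at 0, convex between consecutive points of $\{0\}\cup Q$, and constant after the last of them. It is therefore enough to impose \eqref{eq:fit} for $\tau\in Q$, which gives polynomially many linear constraints. For multipliers $\lambda=(\lambda_\tau)_{\tau\in Q}\geq0$, define
\[
\Phi(\lambda)=\sum_{i\in N}\min_{g\in G}\Big\{w_i(g+p_i)+\sum_{\tau\in Q}\lambda_\tau f_{i,g}(\tau)\Big\},
\qquad
\pi(t)=\sum_{\tau\in Q:\ q\tau>t}\lambda_\tau .
\]
Then $\pi$ is a toll, $|\pi|=q\sum_\tau\lambda_\tau\tau$, and $\int_a^{a+p_i}\pi=\sum_\tau\lambda_\tau f_{i,a}(q\tau)$. By \eqref{eq:grid} and $g\leq a$,
\begin{equation}\label{eq:phi}
\Phi(\lambda)\leq y^\pi(N).
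\end{equation}

(i) Minimize $c(x)+(b/q)\mu$ over $x$ and $\mu$, subject to these constraints. The program is feasible and bounded. By duality, its value is $\Phi(\lambda)$ for some $\lambda\geq0$ with $\sum_\tau\lambda_\tau\tau=b/q$, so that $|\pi|=b$. Every lottery fits capacity $n$, because $f_{i,a}(\tau)\leq\tau$. Hence the optimal $\mu$ satisfies $0<\mu\leq n$. By \eqref{eq:phi},
\[
c(x)+b\mu=\Phi(\lambda)+\frac{b\mu}{n+1}\leq y^\pi(N)+b .
\]

(ii) If $m>n$, take $\pi=0$ and let everybody start at time 0. Otherwise, fix $\mu=qm\leq m+1$ and minimize $c(x)$. This program is feasible: by \eqref{eq:grid}, rounding the starting times of a schedule on $m$ machines down to $G$ gives a timetable that fits capacity $qm$. By duality and \eqref{eq:phi}, an optimal $x$ and optimal multipliers $\lambda$ satisfy
\[
c(x)=\Phi(\lambda)-qm\sum_{\tau\in Q}\lambda_\tau\tau\leq y^\pi(N)-m|\pi| .
\]
Both programs and their duals have polynomial size, so they can be solved in polynomial time.
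\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:round}]
Denote the given lottery by $x^0$. An \emph{option} of agent $i$ is a pair $o=(i,a)$ with $x^0_{i,a}>0$. Its cost is $c_o=w_i(a+p_i)$, and we call $x^0_o$ its \emph{mass}. We proceed in five steps.

\medskip\noindent\emph{Step 1: Classes of options.} For $u,v,\tau\geq0$, let
\[
h_{u,v}(\tau)=\min\{\tau,u\}+\min\{\tau,v\}-\min\{\tau,u+v\}=\big(\min\{\tau,u,v,u+v-\tau\}\big)^+ .
\]
This function is non-decreasing in $u$ and in $v$. For $o=(i,a)$, write $h_o=h_{a,p_i}$, so that $f_{i,a}(\tau)=\min\{\tau,p_i\}-h_o(\tau)$. The first term does not depend on $a$. It thus suffices to find a 0--1 vector $x^*$ that selects one option for each agent, satisfies $\sum_oc_ox_o^*\leq\sum_oc_ox_o^0$, and is such that
\begin{equation}\label{eq:goal}
\sum_o(x_o^0-x_o^*)\,h_o(\tau)\leq31\tau\qquad\text{for all }\tau>0 .
\end{equation}

If $a>0$, put the option $(i,a)$ in the \emph{class} $k\in\mathbb{Z}$ for which $2^{k-1}<\min\{a,p_i\}\leq2^k$. Let $\{k_0+1,\dots,k_1\}$ be the shortest range that contains all these classes, and put the options with $a=0$ in class $k_0$. (If all options have $a=0$, there is nothing to prove.) Let $H_k=h_{2^k,2^k}$, and define reference functions by $g_{k_0}=0$ and $g_k=H_k$ for $k>k_0$. For $o$ in class $k$, let $r_o=h_o-g_k$. In class $k_0$ we have $r_o=0$, and in a class $k>k_0$ we have
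\begin{equation}\label{eq:sandwich}
H_{k-1}(\tau)\leq h_o(\tau)\leq\min\{\tau,2^k\}.
\end{equation}

\medskip\noindent\emph{Step 2: Making the mass of each class an integer.} For $k_0<k\leq k_1$, let $X_k$ be the total mass of the options in classes $k$ and above, and let $\theta_k=\lceil X_k\rceil-X_k$. For each such $k$, add an auxiliary agent with two options: one in class $k$, of mass $\theta_k$, and one in class $k-1$, of mass $1-\theta_k$. Auxiliary options have $c_o=0$ and $r_o=0$. The mass in classes $k$ and above is now the integer $X_k+\theta_k+(k_1-k)$, and the total mass is an integer as well. Hence every class has integer mass.

We will construct $x^*$ on all options, original and auxiliary, while preserving the mass of every agent and of every class. Let $X_k^*$ and $\theta_k^*$ be the quantities that correspond to $X_k$ and $\theta_k$ under $x^*$. Then $X_k-X_k^*=\theta_k^*-\theta_k\leq1$. Since $g_k\geq g_{k-1}$, the reference functions contribute
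\[
\sum_{k=k_0+1}^{k_1}(X_k-X_k^*)\big(g_k(\tau)-g_{k-1}(\tau)\big)\leq g_{k_1}(\tau)\leq\tau
\]
to the left-hand side of \eqref{eq:goal}. It remains to ensure that
\begin{equation}\label{eq:goal2}
\sum_o(x_o^0-x_o^*)\,r_o(\tau)\leq30\tau\qquad\text{for all }\tau>0 .
\end{equation}

\medskip\noindent\emph{Step 3: Measuring the error at all resolutions.} For $\ell\geq0$, let
\[
\Gamma_\ell=\{2^j(1+e\,4^{-\ell}): j\in\mathbb{Z},\ e\in\{0,\dots,4^\ell-1\}\}.
\]
Thus $\Gamma_0$ consists of the powers of two, and $\Gamma_\ell$ cuts each cell of $\Gamma_{\ell-1}$ into four equal parts. A \emph{node} is a point of some $\Gamma_\ell$, and its \emph{level} is the least such $\ell$. For a continuous function $F$ on $(0,\infty)$, let $I_\ell F$ be its piecewise linear interpolation on $\Gamma_\ell$, and let $I_{-1}F=0$. Put $\kappa_0=8$ and $\kappa_\ell=2^{4-\ell}$ for $\ell\geq1$, so that $\sum_{\ell\geq0}\kappa_\ell=24$. For a node $t$ of level $\ell$, define the linear functional
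\[
D_t(F)=\frac{F(t)-(I_{\ell-1}F)(t)}{\kappa_\ell\,t}.
\]
We have the implication
\begin{equation}\label{eq:nodes}
D_t(F)\leq1\text{ for all nodes }t\quad\Longrightarrow\quad F(\tau)\leq24\tau\text{ for all }\tau>0 .
\end{equation}
Indeed, $I_\ell F-I_{\ell-1}F$ is affine on each cell of $\Gamma_\ell$. It is zero at the nodes of level below $\ell$, and at most $\kappa_\ell t$ at each node $t$ of level $\ell$. Hence it is at most $\kappa_\ell\tau$ at every $\tau$. Summing over $\ell$, and using that $I_\ell F$ converges pointwise to $F$, gives \eqref{eq:nodes}.

Let $\alpha_{t,o}=D_t(r_o)$. We claim that for every option $o$,
\begin{equation}\label{eq:column}
\sum_t\alpha_{t,o}^+\leq\frac38\qquad\text{and}\qquad\sum_t\alpha_{t,o}^-\leq\frac38 .
\end{equation}
We may assume that $o=(i,a)$ is an original option in a class $k>k_0$, since otherwise $r_o=0$.

Consider first the nodes $t=2^j$ of level 0. By \eqref{eq:sandwich}, $r_o(2^j)=0$ if $j<k$, while $-2^k\leq r_o(2^k)\leq0$, and $0\leq r_o(2^j)\leq2^k$ if $j>k$. So level 0 contributes at most $\frac18\sum_{j>k}2^{k-j}=\frac18$ to the first sum, and at most $\frac18$ to the second.

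Consider next a level $\ell\geq1$. The function $g_k$ is affine between consecutive powers of two, so $D_t(g_k)=0$ at every node $t$ of level $\ell$. Writing $\varphi_u(\tau)=\min\{\tau,u\}$, we get
\[
\alpha_{t,o}=D_t(\varphi_a)+D_t(\varphi_{p_i})-D_t(\varphi_{a+p_i}).
\]
For $u>0$, the function $\varphi_u-I_{\ell-1}\varphi_u$ vanishes outside a cell of $\Gamma_{\ell-1}$ that contains $u$. If this cell has length $\delta$, the graph of the function on it is a triangle of height at most $\delta/4$, and so of area at most $\delta^2/8$. The cell contains three nodes of level $\ell$. The trapezoidal rule with step $\delta/4$ does not overestimate the area under a concave function, so the values at these nodes add up to at most $\delta/2$. Each of these nodes satisfies $t\geq4^{\ell-1}\delta$. Therefore the numbers $D_t(\varphi_u)$ at level $\ell$ are non-negative, and their sum is at most
\[
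\frac{\delta/2}{\kappa_\ell\,4^{\ell-1}\delta}=2^{-\ell-3}.
\]
These bounds add up to $\frac18$ over $\ell\geq1$. The levels $\ell\geq1$ thus contribute at most $\frac28$ to the first sum in \eqref{eq:column}, and at most $\frac18$ to the second. This proves the claim.

\medskip\noindent\emph{Step 4: The rounding procedure.} We start from $x=x^0$ and modify $x$ in rounds. An option is \emph{floating} if $0<x_o<1$, and only floating options are ever changed. A class is \emph{crowded} if it has at least 8 floating options. An option is \emph{watched} if it is floating and its class is crowded. Note that the set of watched options can only shrink. The \emph{exposure} of a node $t$ is
\[
\sum_{o\text{ watched}}\big(x_o\,\alpha_{t,o}^++(1-x_o)\,\alpha_{t,o}^-\big).
\]
Initially all nodes are \emph{guarded}. At the start of each round, we release for good every guarded node whose exposure is at most 1. If no option is floating, we stop and set $x^*=x$; all nodes have then been released. Otherwise we look for a non-zero vector $d$, supported on the floating options, such that:
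\begin{enumerate}[(a)]
\item $d$ sums to zero over the options of each agent;
\item $d$ sums to zero over each class;
\item $\sum_{o\text{ watched}}\alpha_{t,o}d_o=0$ for each guarded node $t$.
\end{enumerate}

Such a vector exists. Let there be $n_1$ watched options and $n_2$ other floating options. Agents and classes have integer mass, so any agent or class that has a floating option has at least two. There are thus at most $(n_1+n_2)/2$ non-trivial equations in (a), and at most $n_1/8+n_2/2$ in (b). By \eqref{eq:column}, the exposures of all nodes add up to at most $3n_1/8$. Each guarded node has exposure above 1, so there are at most $3n_1/8$ equations in (c). In total we have at most $n_1+n_2$ equations in $n_1+n_2$ unknowns. They are linearly dependent, because the equations in (a) and those in (b) have the same sum. Hence there is a non-zero solution.

Replacing $d$ by $-d$ if necessary, we may assume that $\sum_oc_od_o\leq0$. We move $x$ in the direction $d$ until some floating option reaches 0 or 1, and this ends the round. The cost does not increase, and the masses of agents and classes are preserved. The number of floating options falls in every round, so the procedure stops.

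\medskip\noindent\emph{Step 5: Bounding the error.} For each option $o$, let $\hat x_o$ be the value of $x_o$ at the start of the first round in which its class is not crowded. We split the left-hand side of \eqref{eq:goal2} as $F_1+F_2$, where
\[
F_1=\sum_o(x_o^0-\hat x_o)\,r_o,\qquad F_2=\sum_o(\hat x_o-x_o^*)\,r_o .
\]

The function $F_1$ collects the changes made to options while they are watched. Fix a node $t$. By (c), the rounds in which $t$ is guarded contribute nothing to $D_t(F_1)$. So, if $x$ is the current vector when $t$ is released, and the sum runs over the options watched at that moment,
\[
D_t(F_1)=\sum_{o\text{ watched}}\alpha_{t,o}(x_o-\hat x_o).
\]
Since $0\leq\hat x_o\leq1$, this is at most the exposure of $t$ at that moment, and hence at most 1. By \eqref{eq:nodes}, $F_1(\tau)\leq24\tau$.

For $F_2$, fix a class $k>k_0$. Under $\hat x$ it has at most 7 floating options, and their total mass is an integer $\eta$. The differences $\hat x_o-x_o^*$ vanish on its other options and sum to zero over the class. Their positive parts add up to at most $\eta$, and their negative parts to at most $7-\eta$. As the two totals are equal, each is at most 3. By \eqref{eq:sandwich}, the values $r_o(\tau)$ in the class, including the value 0 of the auxiliary options, lie in the interval
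\[
\big[H_{k-1}(\tau)-H_k(\tau),\ \min\{\tau,2^k\}-H_k(\tau)\big].
\]
The class therefore contributes at most $3\omega_k(\tau)$ to $F_2(\tau)$, where
\[
\omega_k(\tau)=\min\{\tau,2^k\}-H_{k-1}(\tau)=
\begin{cases}
0&\text{if }\tau\leq2^{k-1},\\
2\tau-2^k&\text{if }2^{k-1}\leq\tau\leq2^k,\\
2^k&\text{if }\tau\geq2^k.
\end{cases}
\]
If $2^{j-1}\leq\tau\leq2^j$, then $\sum_{k\in\mathbb{Z}}\omega_k(\tau)=2\tau-2^j+\sum_{k<j}2^k=2\tau$. Hence $F_2(\tau)\leq6\tau$, and \eqref{eq:goal2} follows. Discarding the auxiliary agents leaves the required timetable.

It remains to check the running time. The number $K$ of options, including the auxiliary ones, is polynomial, and there are at most $K+1$ rounds. A node that is not released at once has $|\alpha_{t,o}|>1/K$ for some $o$. For $o$ in class $k$, Step 3 shows that $\alpha_{2^j,o}=0$ if $j<k$, and $|\alpha_{2^j,o}|\leq2^{k-j}$ otherwise. At each level $\ell\geq1$, at most nine of the numbers $\alpha_{t,o}$ are non-zero, and each is at most $2^{-\ell}$ in absolute value. So only $O(K\log K)$ easily listed nodes need to be considered. The coefficients in (a)--(c) do not depend on the current masses, so $d$ can be taken to be an integer vector of polynomial size. Each round then multiplies the common denominator of $x$ by at most one entry of $d$, and all numbers keep polynomial size.
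\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:store}]
Let $(a_i)_{i\in N}$ be the timetable, and let $e_i=a_i+p_i$. We build the queues from back to front. Start with $m$ empty machines, and call the sum of the $w_j$ of the agents on a machine its \emph{weight}. Take the agents in non-increasing order of $e_i$, and insert each of them at the front of a machine of least weight. Let $R_i$ be the weight of that machine just before $i$ is inserted. In the final schedule, $R_i$ is the total weight of the agents behind $i$, so $\sum_iw_is(i)=\sum_ip_iR_i$. We must show that this is at most $\sum_iw_ia_i$.

For $t\geq0$, let $\rho(t)$ be the least weight of a machine once exactly the agents with $e_i>t$ have been inserted. The least weight never falls during the construction. Hence $\rho$ is a non-increasing step function that is eventually zero, and $R_i\leq\rho(t)$ whenever $e_i>t$. Let $B(t)=\{i:a_i\leq t<e_i\}$. We claim that, if $J$ is the final set of agents on any one machine, then
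\begin{equation}\label{eq:machine}
\rho(t)+\sum_{i\in J\cap B(t)}\big(R_i-\rho(t)\big)\ \leq\ \sum_{i\in J:\ a_i>t}w_i .
\end{equation}
We distinguish two cases.

\noindent\textit{Case 1: $J\cap B(t)=\emptyset$.} Then every $i\in J$ with $e_i>t$ has $a_i>t$. These agents have total weight at least $\rho(t)$, by the definition of $\rho$.

\noindent\textit{Case 2: $J\cap B(t)\neq\emptyset$.} Let $j$ be the member of $J\cap B(t)$ that was inserted first. Every $i\in J$ inserted before $j$ has $e_i\geq e_j>t$ and is not in $B(t)$, so $a_i>t$. The right-hand side of \eqref{eq:machine} is thus at least $R_j$. The left-hand side is at most $R_j$, since $R_i\leq\rho(t)$ for the other members of $J\cap B(t)$.

Adding \eqref{eq:machine} over the $m$ machines and integrating over $t\geq0$ gives
\[
\sum_{i\in N}p_iR_i+\int_0^\infty\big(m-|B(t)|\big)\rho(t)\,dt\ \leq\ \sum_{i\in N}w_ia_i .
\]
The timetable fits capacity $m$, so $\int_0^\tau(m-|B(t)|)\,dt=m\tau-\sum_if_{i,a_i}(\tau)\geq0$ for every $\tau\geq0$. Since $\rho$ is a non-negative combination of indicator functions of intervals $[0,\tau)$, the integral in the last display is non-negative. Hence $\sum_ip_iR_i\leq\sum_iw_ia_i$, as required.
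\end{proof}

\end{document}
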